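\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{MEASURING THE CP PHASE OF THE MUON YUKAWA COUPLING\\ WITH WEAKLY POLARIZED BEAMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At an $s$-channel Higgs factory the phase $\delta$ of the muon Yukawa coupling can be
found by counting events, if both beams have transverse polarization $P$. The luminosity
required grows as $P^{-4}$. We construct a measurement for which it grows only as $P^{-2}$.
It uses the interference of Higgs and $\gamma/Z$ exchange in $\mu^+\mu^-\to\tau^+\tau^-$,
which has no mass suppression once a transverse tau spin is observed. For $P=10\%$ ($20\%$),
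and before tau reconstruction losses, it needs 10 (2.4) times less luminosity than the
published counting scheme. Unlike counting, it detects CP violation with only one polarized
beam, or with no spin rotators, and it fixes the relative sign of the muon and tau couplings.
One polarized beam also suffices to tell a single resonance from an overlapping CP-even and
CP-odd pair.
\end{abstract}

\section{Introduction}

The 125 GeV Higgs boson behaves so far as the Standard Model (SM) predicts, but the CP
structure of its Yukawa couplings has been tested directly only for the third generation.
For the muon we write
\begin{equation}
{\cal L}=-y_\mu H\,\bar\mu\,e^{i\delta\gamma_5}\mu ,\qquad y_\mu>0,
\end{equation}
and we define $y_\tau$ and $\delta_\tau$ in the same way. The rate for $H\to\mu^+\mu^-$
says nothing about $\delta$. Multi-boson rates at a multi-TeV muon collider can constrain it
through effective-operator relations~\cite{multi}. A direct measurement on the resonance
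calls for a muon collider with transversely polarized beams.

The most complete study of that measurement known to us is by Grzadkowski, Gunion and
Pliszka~\cite{talk,ggp}. They concluded that about 40\% polarization is needed in each beam.
A later Higgs factory design expects only 10--20\%~\cite{neuffer}. Here we give an
observable that is linear in the polarization, and so is suited to such beams, and we
derive its statistical power in closed form.

\section{Higgs Boson Exchange in Tau Pair Production}

The use of transverse polarization for this purpose goes back to Refs.~\cite{soni,bbgh}.
The resonant rate is
\begin{equation}
\sigma_S=\sigma_S^0\left[1+P_L^+P_L^-+P_T^+P_T^-\cos(2\delta+\zeta)\right],
\label{count}
\end{equation}
where $\zeta$ is the angle between the transverse polarizations. The scheme of
Ref.~\cite{ggp} spends one third of the luminosity $L$ on $\cos2\delta$. The rest goes to
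$\sin2\delta$, where spin precession costs a factor of two. It separates $\delta$ from zero with
\begin{equation}
\Delta\chi^2=\tfrac43\,P^4L\,\sigma_C\sin^2\delta,\qquad
\sigma_C=\epsilon_b\frac{(\sigma_S^0)^2}{\sigma_S^0+\sigma_B},
\label{ggpchi}
\end{equation}
in the $b\bar b$ channel, with background $\sigma_B$ and tagging efficiency $\epsilon_b=0.54$.
Table~1 of Ref.~\cite{talk} corresponds to $\sigma_C\simeq4.8$ and $2.7$~pb at 110 and 130~GeV.
Equation~(\ref{count}) loses all dependence on $\delta$ if either beam is unpolarized, and it
cannot distinguish $\delta$ from $\delta+\pi$.

It is known that a term linear in $P_T$ requires interference between a chirality-flipping
and a chirality-conserving amplitude~\cite{hikasa}. At muon colliders such terms were
studied for heavy Higgs bosons decaying to top~\cite{acl} and stau~\cite{stau} pairs.
Asakawa, Choi and Lee~\cite{acl} gave the helicity amplitudes for any fermion pair. They
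took the final fermions to be unpolarized or of equal helicity. The interference is then
proportional to $m_f/\sqrt s$, and they found it negligible for a light Higgs boson.
More recently Boughezal, Petriello and \c{S}im\c{s}ek~\cite{bps} proposed single-spin
asymmetries in $b\bar b$ and $WW^*$ production to measure the size of the electron Yukawa
coupling. Our new ingredient is the \emph{transverse} spin of a final tau, which removes
the factor $m_f/\sqrt s$. Tau pairs are well suited to this because their resonant and
continuum amplitudes are of similar size.

\subsection{The cross section}

We work at tree level and neglect the $Z$ width. Lepton masses are kept only in the Yukawa
couplings. The $\mu^-$ moves along $\hat z$. The rest-frame polarization vectors of the
$\mu^\mp$ are $\vec P_\mp$, with lengths $P_\mp$, and we define
\begin{equation}
p_\mp=P_\mp^x+iP_\mp^y,\qquad Q(\delta)=e^{-i\delta}p_-+e^{i\delta}p_+ .
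\end{equation}
The $\tau^-$ moves along $\hat n(\theta,\phi)$, and $c=\cos\theta$. Both tau spins are
referred to the axes $(\hat e_1,\hat e_2,\hat e_3)=(\hat\theta,\hat\phi,\hat n)$.

The decay distribution of a $\tau^-$ with spin $\vec s$ is proportional to
$1+\vec a\cdot\vec s$, where the polarimeter vector $\vec a$ is a function of the decay
momenta. For the $\tau^+$ we call this vector $\vec b$. Fully reconstructed hadronic decays
have $|\vec a|=1$~\cite{kuhn}, and we set $\vec a=0$ for modes that are not analysed. Let
\begin{equation}
a_\perp=e^{-i\delta_\tau}(a_1+ia_2),\quad b_\perp=e^{i\delta_\tau}(b_1+ib_2),\quad
U=a_\perp+b_\perp,\quad W=a_\perp b_3+b_\perp a_3 .
\end{equation}
With $g_L=(s_W^2-\frac12)/s_Wc_W$ and $g_R=s_W/c_W$, the exchanges are described by
\begin{equation}
G_{L,R}=1+\frac{g_{L,R}^2\,s}{s-m_Z^2},\quad G_X=1+\frac{g_Lg_R\,s}{s-m_Z^2},\quad
h=\frac{y_\mu y_\tau}{e^2}\,\frac{s}{s-m_H^2+im_H\Gamma_H}.
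\end{equation}

We write $d\sigma/d\Omega=(\alpha^2/4s)F$, multiplied by the normalized decay distributions
of unpolarized taus. For unpolarized beams $F$ equals
\begin{equation}
F_0=C_0(1+a_3b_3)+C_1(a_3+b_3)+C_2\Re(a_\perp b_\perp)
+|h|^2\left[1-a_3b_3+\Re(a_\perp^*b_\perp)\right],
\label{F0}
\end{equation}
where
\begin{gather}
C_0=\tfrac14(G_R^2+G_L^2)(1+c)^2+\tfrac12G_X^2(1-c)^2,\nonumber\\
C_1=\tfrac14(G_R^2-G_L^2)(1+c)^2,\qquad C_2=\tfrac12(G_R+G_L)G_X(1-c^2).
\end{gather}
The part of $F$ linear in the transverse polarizations is
\begin{gather}
F_1=\Re\left[Q^*e^{i\phi}K\right],\qquad
K=(1+c)Z+(1-c)G_X\left(U^*\Re h+iW^*\Im h\right),\label{F1}\\
Z=k_1U+k_2W,\qquad k_{1,2}=\tfrac12\left(h^*G_R\pm hG_L\right).\label{Z}
\end{gather}
The part linear in the longitudinal polarizations does not depend on $\phi$. All other
terms are bilinear in $\vec P_-$ and $\vec P_+$.

To derive these formulae, take the chiral-basis spinors $u=s^{1/4}(\Pi_-\xi,\Pi_+\xi)$ and
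$v=s^{1/4}(\Pi_+\chi,-\Pi_-\chi)$. Here $\Pi_\pm=(1\pm\sigma_3)/2$ and
$\chi=-i\sigma_2\xi'^*$, where $\xi$ and $\xi'$ are the spin states of the fermion and the
antifermion. As linear forms on the two spins, quantized along $\hat z$, the muon bilinears are
\begin{gather}
\bar ve^{i\delta\gamma_5}u=-\sqrt s\,\bra{S_\delta},\qquad
\bra{S_\delta}\equiv e^{i\delta}\bra{\up\dn}+e^{-i\delta}\bra{\dn\up},\nonumber\\
\bar v\vec\gamma\,\tfrac{1+\gamma_5}{2}u=-\sqrt s\,(\hat x+i\hat y)\bra{\up\up},\qquad
\bar v\vec\gamma\,\tfrac{1-\gamma_5}{2}u=\sqrt s\,(\hat x-i\hat y)\bra{\dn\dn}.
\end{gather}
The time components of the currents vanish. The tau bilinears are the conjugates of these,
with $\hat x,\hat y\to\hat e_1,\hat e_2$. Since
$(\hat x+i\hat y)\cdot(\hat e_1\mp i\hat e_2)=e^{i\phi}(c\pm1)$, the amplitude is $-e^2T$ with
\begin{gather}
T=e^{i\phi}\ket{V_R}\bra{\up\up}+e^{-i\phi}\ket{V_L}\bra{\dn\dn}
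+h\ket{S_{\delta_\tau}}\bra{S_\delta},\label{T}\\
\ket{V_R}=G_R(1+c)\ket{\up\up}+G_X(1-c)\ket{\dn\dn},\quad
\ket{V_L}=G_X(1-c)\ket{\up\up}+G_L(1+c)\ket{\dn\dn}.\nonumber
\end{gather}
Then $F={\rm Tr}(O\,T\rho T^\dagger)$, where
$\rho=\frac14(1+\vec P_-\cdot\vec\sigma)\otimes(1+\vec P_+\cdot\vec\sigma)$ and
$O=(1+\vec a\cdot\vec\sigma)\otimes(1+\vec b\cdot\vec\sigma)$.

Setting $\rho=\frac14$ gives Eq.~(\ref{F0}). The terms of $\rho$ linear in $P^z_\mp$ are
diagonal, so they give no dependence on $\phi$. The terms linear in $p_\mp$ give
$\bra{S_\delta}\rho\ket{\up\up}=Q/4$ and $\bra{S_\delta}\rho\ket{\dn\dn}=Q^*/4$. Hence $F_1$
has the form~(\ref{F1}) with
\begin{equation}
K=\tfrac12\left[h^*\bra{S_{\delta_\tau}}O\ket{V_R}+h\bra{V_L}O\ket{S_{\delta_\tau}}\right].
\label{Kgen}
\end{equation}
Inserting $\bra{\up\up}O\ket{S_{\delta_\tau}}=U^*+W^*$ and
$\bra{\dn\dn}O\ket{S_{\delta_\tau}}=U-W$ completes the derivation. As a check,
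$2\bra{S_\delta}\rho\ket{S_\delta}=1-P^z_-P^z_++\Re(e^{2i\delta}p_-^*p_+)$, which is
Eq.~(\ref{count}).

The collision energy is not known event by event. From now on we therefore replace $h$ in $K$
by its average $\bar h$ over the energy distribution, and $|h|^2$ in $F_0$ by its average $S$.

\subsection{Sensitivity to the phase}

Let $\av{\cdots}$ denote the average over unpolarized tau decays, and let
$\kappa=\av{|\vec a|^2}$. A bar over a function of $p_\mp$ denotes the luminosity-weighted
average over bunch crossings. As in Ref.~\cite{ggp}, the polarizations at each crossing are
taken to be known.

We assume that $(\vec P_-,\vec P_+)$ and $(-\vec P_-,-\vec P_+)$ receive equal luminosity.
In the arrangements used below this requires no action. Reversing the transverse components
is equivalent to $\phi\to\phi+\pi$, and precession supplies both signs of the longitudinal ones.

Our main result is that any two phases $\delta$ and $\delta'$ are separated by
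\begin{equation}
\boxed{\;\Delta\chi^2\ \ge\ \frac{L\,\sigma_I}{1+P_-P_+}\;\overline{|Q(\delta)-Q(\delta')|^2}\;}
\label{main}
\end{equation}
with no expansion in the polarizations or the phases. Here
\begin{gather}
\sigma_I=\frac{\pi\alpha^2}{4s}\,N\int_{-1}^1\frac{(1+c)^2}{V(c)}\,dc,\qquad
N=\frac{4\kappa}{3}|k_1|^2+\frac{4\kappa^2}{9}|k_2|^2,\label{sigI}\\
V(c)=C_0+S+\frac{4\kappa^2}{9N}\left[S|k_1|^2+2C_1\Re(k_1k_2^*)\right].\label{V}
\end{gather}
Since $V$ is quadratic in $c$, the integral is elementary.

To prove Eq.~(\ref{main}) we use a simplified optimal observable~\cite{optimal}. Put
$q=Q(\delta)-Q(\delta')$, and let $X$ be the sum over events of the weight
\begin{equation}
w=\frac{1+c}{V(c)}\,\Re\left[q^*e^{i\phi}Z\right].
\label{w}
\end{equation}
By the Cauchy--Schwarz inequality, the $\Delta\chi^2$ of Ref.~\cite{talk} in the limit of
fine bins is at least $(E_\delta X-E_{\delta'}X)^2/{\rm Var}\,X$, where $E$ is the
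expectation value. It is therefore enough to bound this ratio.

The vectors $\vec a$ and $\vec b$ are independent and isotropic under $\av{\cdots}$.
Their odd moments vanish and $\av{a_ia_j}=\av{b_ib_j}=\kappa\delta_{ij}/3$. Thus
\begin{equation}
\av{|U|^2}=\frac{4\kappa}{3},\qquad
\av{|W|^2}=\av{|U|^2\Re(a_\perp^*b_\perp)}=\av{UW^*(a_3+b_3)}=\frac{4\kappa^2}{9}.
\end{equation}
Every other average arising in $ZK^*$ or $|Z|^2F_0$ vanishes. Each is either odd in
$\vec a$ or $\vec b$, or is not invariant under a rotation of one of them about $\hat n$.
It follows that
\begin{equation}
\av{ZK^*}=(1+c)N,\qquad \av{|Z|^2F_0}=N\,V(c).
\label{moments}
\end{equation}

The weight is odd under reversal of both polarizations, so only terms of $F$ linear in them
contribute to the mean. Of these, only $F_1$ survives the integration over $\phi$. Using
$\int d\phi\,\Re(e^{i\phi}z_1)\Re(e^{i\phi}z_2)=\pi\Re(z_1z_2^*)$ and Eq.~(\ref{moments}),
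we find
\begin{equation}
E_\delta X=L\sigma_I\,\overline{\Re[q^*Q(\delta)]},\qquad
E_\delta X-E_{\delta'}X=L\sigma_I\,\overline{|q|^2}.
\label{mean}
\end{equation}

For Poisson statistics ${\rm Var}\,X=L\,\overline{\int w^2d\sigma}$. Only the part of $\rho$
that is even under the reversal contributes, and as a matrix it obeys
\begin{equation}
\tfrac14\left(1+\vec P_-\cdot\vec\sigma\otimes\vec P_+\cdot\vec\sigma\right)
\le\tfrac14(1+P_-P_+).
\end{equation}
Since $F$ is a positive linear functional of $\rho$, its even part is at most
$(1+P_-P_+)F_0$. Equation~(\ref{moments}) then gives
${\rm Var}\,X\le(1+P_-P_+)L\sigma_I\overline{|q|^2}$ for every true value of the phase.
Together with Eq.~(\ref{mean}), this proves Eq.~(\ref{main}).

Four arrangements of beams with polarization $P$ are of interest. We set $\delta'=0$.
\begin{itemize}
\item[(A)] \emph{Vertical and opposite polarizations.} These do not precess, and
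$|q|^2=4P^2\sin^2\delta$.
\item[(B)] \emph{No spin rotators.} Pion decay gives the two beams opposite helicities, and
the spins then precess in the ring plane. If both have precessed through the same angle
$\vartheta$, as for the symmetric injection of Ref.~\cite{ggp}, then
$p_+=-p_-=P\sin\vartheta$. Hence $\overline{|q|^2}=2P^2\sin^2\delta$. In this arrangement
Eq.~(\ref{count}) has no CP-odd term.
\item[(C)] \emph{One beam vertical, the other unpolarized.} Here
$|q|^2=4P^2\sin^2(\delta/2)$, so $\delta$ is determined modulo $2\pi$.
\item[(D)] \emph{Vertical and equal polarizations.} Here $|q|^2=4P^2(1-\cos\delta)^2$,
which is largest for a coupling of the wrong sign.
\end{itemize}

The weight depends on $\delta_\tau$, which the last term of Eq.~(\ref{F0}) determines modulo
$\pi$ without beam polarization. The $a_\perp$ and $b_\perp$ parts of $Z$ each contribute
$N/2$ to $\av{|Z|^2}$, and they carry opposite phases. An error $\varepsilon$ in
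$\delta_\tau$ therefore only multiplies $E_\delta X$ by $\cos\varepsilon$. In particular, the
sign that is measured is the sign relative to the tau coupling.

Arrangements (A) and (B) are null tests of CP beyond our approximations. CP exchanges
$\vec P_-\leftrightarrow\vec P_+$ and $\vec a\leftrightarrow\vec b$ at fixed $\hat n$. For
$\delta_\tau=0$ it leaves $Z$ unchanged. If CP is conserved, the linear responses to $p_-$ and
$p_+$ are therefore equal, and they cancel when $p_+=-p_-$.

\subsection{Limits for the 125 GeV Higgs boson}

Let $\Delta$ be the nominal collision energy minus $m_H$. A relative beam energy spread $R$
smears the collision energy by a Gaussian of width $\sigma_E=R\sqrt{s/2}$. Soft initial-state
radiation lowers it by $\omega$, with density $\beta\omega^{\beta-1}/E_b^\beta$. Here
$E_b=\sqrt s/2$ and $\beta=(2\alpha(0)/\pi)[\ln(s/m_\mu^2)-1]=0.0611$.

Near the peak $h=h_0(\Gamma_H/2)/(\Delta+i\Gamma_H/2)$, where
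$\pi\alpha^2h_0^2=4\pi B_{\mu\mu}B_{\tau\tau}$ and $B$ denotes a Higgs branching ratio. We
write the propagator as an integral over time and extend the $\omega$ integral to infinity,
with an error of order $\Gamma_H/m_H$. This gives
\begin{align}
D\equiv\frac{\bar h}{h_0}
&=-\frac{i\Gamma_H}{2}\,\Gamma(1+\beta)\int_0^\infty dt\,(iE_bt)^{-\beta}
e^{(i\Delta-\Gamma_H/2)t-\sigma_E^2t^2/2}\nonumber\\
&=-ie^{-i\pi\beta/2}\,\frac{\Gamma_H}{\sqrt2\,\sigma_E}\,\Gamma(1+\beta)R^\beta
\sum_{n=0}^\infty\Gamma\Big(\frac{n+1-\beta}{2}\Big)\frac{(2z)^n}{2\,n!},
\qquad z=\frac{i\Delta-\Gamma_H/2}{\sqrt2\,\sigma_E}.
\label{D}
\end{align}
Since $|h|^2=-h_0\Im h$ at each energy, $S=-h_0^2\Im D$.

We take $R=0.003\%$, as in Ref.~\cite{talk}. The Higgs parameters are $m_H=125$~GeV,
$\Gamma_H=4.088$~MeV, $B_{\mu\mu}=2.176\times10^{-4}$, $B_{\tau\tau}=0.0627$ and
$B_{bb}=0.582$~\cite{yr4}. With $\alpha=1/128$ and $s_W^2=0.2315$ we have
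\[
\pi\alpha^2/s=4.78~{\rm pb},\quad h_0^2=0.894,\quad G_L=1.866,\quad G_R=1.644,\quad G_X=0.253 .
\]
Only tau decays to one, two or three pions are analysed, so $\kappa=0.546$. We keep the
continuum at its Born value, assuming that radiative returns to the $Z$ are removed by an
acollinearity cut.

Table~\ref{inputs} lists the results. On the peak the total Higgs cross section is
$-68.1\,\Im D$~pb $=21.7$~pb, in agreement with the 22~pb of Ref.~\cite{ghl}.

\begin{table}[h]
\caption{Ingredients of Eq.~(\ref{sigI}) on the peak and just below it, with $x=1+c$.}
\label{inputs}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Delta$ [MeV] & $D$ & $|k_1|^2$ & $|k_2|^2$ & $N$ & $V$ & $\sigma_I$ [pb]\\
\hline
$0$ & $-0.031-0.319i$ & 0.0037 & 0.280 & 0.0398 & $1.601x^2-0.128x+0.417$ & 0.0417\\
$-3.75$ & $-0.188-0.180i$ & 0.098 & 0.090 & 0.0834 & $1.586x^2-0.128x+0.315$ & 0.0935\\
\hline
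\end{tabular}
\end{center}
\end{table}

The point below the peak is better, although the Higgs rate there is only 57\% as large.
Because $G_L\simeq G_R$, the coefficient $k_1$ is nearly proportional to $\Re h$. It
multiplies $U$, which needs the spin of only one tau.

For the counting scheme the same inputs give $\sigma_S^0=12.6$~pb on the peak and a Born
background $\sigma_B=18.6$~pb, so $\sigma_C=2.76$~pb. The ratio of Eq.~(\ref{main}) for
arrangement (A) to Eq.~(\ref{ggpchi}) is
\begin{equation}
\frac{3\sigma_I}{\sigma_C\,P^2(1+P^2)}=\frac{0.10}{P^2(1+P^2)},
\label{gain}
\end{equation}
for every $\delta$. This equals 10 at $P=0.1$ and 2.4 at $P=0.2$.

Table~\ref{limits} shows the limits for 20~fb$^{-1}$, a luminosity considered in
Ref.~\cite{bgl}. At $P=0.1$ the counting scheme gives no $3\sigma$ limit even then.
Arrangement (A) excludes $\delta=\pi/4$ at $3\sigma$ with 5~fb$^{-1}$. Arrangement (D)
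excludes $\delta=\pi$ at $3\sigma$ with 160~pb$^{-1}$ at $P=0.2$, or with 610~pb$^{-1}$ at
$P=0.1$. Counting cannot exclude $\delta=\pi$ at any luminosity.

\begin{table}[h]
\caption{Expected statistical limits on $|\delta|$ in radians, for SM input and
$L=20~{\rm fb}^{-1}$. Counting is done at $\Delta=0$ and the tau measurement at
$\Delta=-3.75$~MeV. The first three rows hold modulo $\pi$.}
\label{limits}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\cline{2-5}
\multicolumn{1}{c|}{} & \multicolumn{2}{c|}{$P=10\%$} & \multicolumn{2}{c|}{$P=20\%$}\\
\hline
Method & $1\sigma$ & $3\sigma$ & $1\sigma$ & $3\sigma$\\
\hline
Counting, Eq.~(\ref{ggpchi}) & 0.38 & -- & 0.092 & 0.28\\
(A) vertical, opposite & 0.12 & 0.36 & 0.059 & 0.18\\
(B) no spin rotators & 0.17 & 0.52 & 0.083 & 0.25\\
(C) one polarized beam & 0.23 & 0.71 & 0.12 & 0.35\\
\hline
\end{tabular}
\end{center}
\end{table}

These numbers assume full acceptance and a known tau direction, obtained from the decay
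kinematics and impact parameters~\cite{impact}. If only events with both taus in the pion
modes are kept, Eq.~(\ref{sigI}) with $\kappa=1$ and an overall factor $0.546^2$ gives
$\sigma_I=0.056$~pb. A uniform efficiency simply multiplies $\sigma_I$. The
gain~(\ref{gain}) survives for efficiencies above 10\% at $P=0.1$, and above 41\% at $P=0.2$.

Energy calibration needs a precessing component $P_H$ of the polarization. In (A) it costs a
factor $1-P_H^2/2P^2$, against $1-P_H^2/P^2$ in the counting measurement of
$\sin2\delta$~\cite{ggp}. We have omitted both factors. In (B) there is no such cost.

\subsection{Combination with counting and comparison with other channels}

The tau sample and the counted sample are disjoint, so their $\Delta\chi^2$ add. For small
$\delta$, and to leading order in $P$ in each term, $\Delta\chi^2=LI\delta^2$ with
\begin{equation}
I=\sigma_I\,\overline{|p_--p_+|^2}+4\sigma_C\,\overline{(\Im p_-^*p_+)^2},
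\end{equation}
where $\sigma_I$ and $\sigma_C$ are taken at the same energy.

The most general freely precessing beams have
$p_\mp=P(-\sin\psi_\mp\sin\vartheta_\mp+i\cos\psi_\mp)$, with $\vartheta_+-\vartheta_-$ fixed.
After averaging over turns, $I$ is linear in $\cos(\vartheta_+-\vartheta_-)$. At its maximum
we may therefore set $\vartheta_+=\vartheta_-$, absorbing a sign in $\psi_+$. Writing
$\psi_\mp=m\pm d$, we obtain
\begin{equation}
I=I_1\left(1-\tfrac12\cos^2m\right)\sin^2d+I_2\sin^22d,\qquad
I_1=4P^2\sigma_I,\quad I_2=2P^4\sigma_C .
\end{equation}
The maximum is at $m=\pi/2$ and $\sin^2d=\min(1,\frac12+I_1/8I_2)$:
\begin{equation}
I_{\rm max}=
\begin{cases}
I_1, & I_1\ge4I_2,\\
I_2+\frac12I_1+I_1^2/16I_2, & I_1\le4I_2.
\end{cases}
\label{Imax}
\end{equation}
Counting alone gives at most $I_2$, which is $3/2$ times the value in Eq.~(\ref{ggpchi}).
The combination therefore improves on the best counting arrangement at every $P$.

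The improvement is large only at low polarization. By itself the tau measurement beats
Eq.~(\ref{ggpchi}) for $P\lesssim0.3$. Counting could also be extended to other channels.
Suppose that all Higgs decays were counted without loss, and with no background outside
$b\bar b$, $c\bar c$ and $\tau^+\tau^-$. Then $\sigma_C\simeq12$~pb on the peak, and $I_2$
would exceed the off-peak $I_1$ for $P\gtrsim0.12$.

The channels of Ref.~\cite{bps} also give terms linear in $P$. In $b\bar b$ the amplitude
overlap is suppressed by $m_b/\sqrt s$~\cite{acl}. For $WW^*$ we can give a bound, because
Eq.~(\ref{Kgen}) has the same form for any final state. Split $F_0=F_S+F_B$ into its Higgs
and continuum parts, and let $\eta=|\bar h|^2/S$. The Cauchy--Schwarz inequality gives
$|K|^2\le4\eta F_SF_B$. At leading order in $P$, even the best weight then yields only
\begin{equation}
\sigma_I=\int\frac{|K|^2}{2F_0}\le2\eta\,\sigma_B ,
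\end{equation}
where the measure is normalized so that $\int F_B=\sigma_B$. At both energies of
Table~\ref{inputs}, $\eta\le0.38$. With $\sigma_B(WW^*)\simeq0.05$~pb~\cite{ghl}, a perfect
analysis of all $WW^*$ events has $\sigma_I<0.04$~pb.

Our formulae also apply to $e^+e^-$ collisions, which allows a direct comparison. The
benchmark of Ref.~\cite{bps} is $\sigma_E=4.1$~MeV, $L=10$~ab$^{-1}$ and 80\% transverse
electron polarization. Here $\beta=0.111$ and $h_0^2=2.1\times10^{-5}$. At
$\Delta=-5.8$~MeV we find $D=-0.101-0.075i$ and $\sigma_I=0.68$~ab. With $q=p_-$, the SM
electron coupling is separated from zero by $2.1\sigma$, before detector losses. For the same
beams Ref.~\cite{bps} finds at most $0.3\sigma$ in $b\bar b$ and $0.8\sigma$ in $WW^*$, after
cuts. Its best value, $2.9\sigma$, needs longitudinally polarized positrons as well.

\subsection{Overlapping resonances}

Finally, consider several resonances $j$ with a common mass and width. The last term of
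Eq.~(\ref{T}) becomes $h\sum_jr_j\ket{S_{\delta_{\tau j}}}\bra{S_{\delta_j}}$ with $r_j>0$.
Let only the $\mu^-$ be polarized. Then $Q^*Z$ in Eq.~(\ref{F1}) is replaced by
$p_-^*(M_aZ_a+M_bZ_b)$, where
\begin{gather}
Z_a=(a_1+ia_2)(k_1+k_2b_3),\qquad Z_b=(b_1+ib_2)(k_1+k_2a_3),\nonumber\\
M_a=\sum_jr_je^{i(\delta_j-\delta_{\tau j})},\qquad
M_b=\sum_jr_je^{i(\delta_j+\delta_{\tau j})}.
\end{gather}
The coefficients $M_a$ and $M_b$ describe the transfer of transverse spin from the $\mu^-$ to
the $\tau^-$ and to the $\tau^+$. They can be measured separately, because $\av{Z_aZ_b^*}=0$
and $\av{|Z_a|^2}=\av{|Z_b|^2}=N/2$.

A single resonance has $|M_a|=|M_b|$, whatever its phases. For two resonances,
\begin{equation}
|M_a|^2-|M_b|^2=4r_1r_2\sin(\delta_1-\delta_2)\sin(\delta_{\tau1}-\delta_{\tau2}).
\end{equation}
Table~\ref{patterns} gives examples. For a CP-even and a CP-odd state with equal rates, one of
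the two coefficients vanishes.

\begin{table}[h]
\caption{Spin-transfer coefficients for several Higgs models with the same total rate.}
\label{patterns}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(\delta,\delta_\tau)$ & $(0,0)$ & $(\pi/4,0)$ & $(\pi,0)$ & $(\pi/2,\pi/2)$ & $(0,0)+(\pi/2,\pi/2)$\\
\hline
$M_a$ & 1 & $e^{i\pi/4}$ & $-1$ & 1 & $\sqrt2$\\
$M_b$ & 1 & $e^{i\pi/4}$ & $-1$ & $-1$ & 0\\
\hline
\end{tabular}
\end{center}
\end{table}

This pair differs from any single resonance with the same rate and line shape by
$|\Delta M_a|^2+|\Delta M_b|^2\ge(\sqrt2-1)^2+1=4-2\sqrt2$. We use the weight~(\ref{w}) with
$q=p_-$ and $Z\to\Delta M_aZ_a+\Delta M_bZ_b$. The two means then differ by
$\frac12L\sigma_I\overline{|p_-|^2}\,(|\Delta M_a|^2+|\Delta M_b|^2)$.

For the pair, the two states do not interfere in $F_0$, since
$\langle S_0|S_{\pi/2}\rangle=0$. Their transverse spin correlations also cancel. This
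removes the positive term $S|k_1|^2$ from Eq.~(\ref{V}), so the variance is no larger than the
difference of the means. Data from the pair therefore reject every such single resonance with
\begin{equation}
\Delta\chi^2\ge(2-\sqrt2)\,L\,\sigma_I\,\overline{|p_-|^2}.
\end{equation}
The corresponding test in Ref.~\cite{talk} needs two polarized beams and scales as $P^4$.

\section{Summary and Conclusions}

The transverse spin of the tau makes Higgs--continuum interference a large effect at a
125~GeV muon collider. The resulting measurement of the muon Yukawa phase obeys
Eq.~(\ref{main}), so the luminosity it needs scales as $P^{-2}$ instead of $P^{-4}$. At
polarizations of 10\% and 20\% it saves factors of 10 and 2.4 relative to the published
counting scheme. At high polarization counting remains the stronger method, and
Eq.~(\ref{Imax}) gives the best way to combine the two.

The method detects CP violation with one polarized beam or without spin rotators. It also
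determines the sign of the coupling relative to that of the tau, and it identifies an
overlapping CP-even and CP-odd pair. Our numbers are statistical and include only the beam
energy spread and leading soft radiation. The tau reconstruction efficiency and resolution in
the presence of muon-decay backgrounds remain to be determined by a detector study.

\end{document}
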